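# Characteristic Times for GreedyDual and Randomized CLOCK Caches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the characteristic time approximation is asymptotically exact, in steady state, for the GreedyDual-Size eviction policy, when the cost-to-size ratios have a bounded range and are not confined to a lattice. The same holds for CLOCK with random probes, and for CLOCK with a hand sweeping fixed hashed positions. The traffic may consist of independent references, renewal processes or Poisson clusters. We first show that, in a large cache, the internal clock of these policies solves a monotone functional equation. We then prove by a maximum principle that the solutions are linear. For CLOCK with random probes and independent references, the error on the miss probability vanishes uniformly over all popularity laws. An example shows that the lattice condition cannot be dropped.

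**Keywords:** performance evaluation, GreedyDual-Size, CLOCK, Che approximation, Liouville theorem.

## 1. Introduction

The documents held by Web proxies and storage systems differ widely in size and in retrieval cost. The *Least Recently Used* (LRU) policy ignores both, and it must reorder a list at every hit. Two classical policies address these drawbacks.

- *GreedyDual-Size* [1, 18, 19] gives document $i$ a weight $w_i$, equal to its cost divided by its size $s_i$, and maintains an *inflation value* $L$. A request sets the priority of the document to $L+w_i$. To make room, the cache evicts a document of least priority and raises $L$ to that priority.
- *CLOCK* [4] gives each cached document a counter, which starts at zero and is incremented by hits up to a cap $K$. To make room, the cache probes documents, decrementing positive counters, until it finds a zero counter and evicts its owner. The variants of CLOCK differ in the order of the probes.

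The usual tool for predicting cache performance is the *characteristic time approximation*, or *Che approximation* [2, 5]. It replaces the capacity constraint by independent timers, with a common time scale $T$ chosen so that the mean occupancy equals the capacity $C$. In the *Independent Reference Model* (IRM), document $i$ is requested according to a Poisson process of rate $\lambda_i$. For GreedyDual-Size, the approximation then predicts the hit probabilities
$$
h_i=1-e^{-\lambda_iw_iT},\qquad\text{where}\quad \sum_i s_ih_i=C .
$$
We consider the problem of proving that such predictions become exact, in steady state, as the cache grows.

For LRU, this problem is well understood. Under the IRM it was treated by Fagin [5] and by Fricker, Robert and Roberts [7]. Jiang, Nain and Towsley [11] allow independent stationary sources. Leonardi and Torrisi [13] and Olmos, Graham and Simonian [14] treat cluster traffic. These works use the fact that an LRU eviction time is an explicit first passage time of the traffic. FIFO and random eviction have a product-form law under the IRM [10], and their fluid limit is given in [15].

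Beyond these policies, the approximation is widely used and has mostly been checked by simulation, see [8]. Gast and Van Houdt [9] relate it, for multi-list variants of LRU, to the fixed point of a mean-field limit valid on bounded time intervals. Wang, Desnoyers and Van Houdt obtain a mean-field fixed point for CLOCK with random probes [16], and validate a timer approximation for classical CLOCK by simulation [17].

We are not aware of a steady-state limit theorem for GreedyDual-Size, or for the variants of CLOCK with $K\ge1$ studied here. The difficulty is feedback. Evictions drive the inflation value, which sets the priorities, which determine later evictions. A law of large numbers on bounded intervals does not exclude lasting oscillations of this loop, and Proposition 9 shows that they can occur.

Our contribution has three parts. In Sections 2 and 3, we place these policies in a common framework and express the capacity constraint through a monotone functional of an internal clock. In Section 4, we prove that only a linear clock can satisfy this constraint at all times. The argument is a nonlinear form of the maximum principle behind the Choquet–Deny theorem [3], as presented by Feller [6, Section XI.2]. In Sections 5 and 6, we deduce that the approximation is asymptotically exact, whatever the initial state and however long the cache has been running. Section 7 discusses the limits of the method, and the proofs are gathered in Section 8.

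## 2. Cache and Request Model

### Credit policies

Documents $i$ in a countable catalog have sizes $0<s_i\le\bar s\le C$. Fix an integer $W\ge1$. Each document has a **credit** in $[0,W]$, which is zero when it is not cached.

The cache keeps a **clock** $L$, initially zero. When the clock moves from $u$ to $u'$, the credit of $i$ decreases by $J_i(u')-J_i(u)$, stopping at zero. We consider three kinds of **wear** $J_i$:

- **linear:** $J_i(u)=u$;
- **Poisson:** the $J_i$ are independent unit Poisson processes;
- **periodic:** $J_i(u)=\lfloor u+U_i\rfloor$, with the $U_i$ independent and uniform on $[0,1)$.

Each request carries a **rule** $\psi$, which is a nondecreasing $1$-Lipschitz map from $[0,W]$ to $[1,W]$. Its **weight** is $w(\psi)=\psi(0)$. For Poisson and periodic wear, credits are integers and rules map $\{0,\dots,W\}$ to $\{1,\dots,W\}$. The set $\Psi$ of rules is compact for the uniform distance.

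A request for $i$ with rule $\psi$ is handled as follows.

1. If $i$ is not cached, the request is a miss. As long as the free space is less than $s_i$, the cache evicts a document of zero credit if there is one. Otherwise it advances the clock until the credit of some cached document vanishes. Once there is room, $i$ is inserted with zero credit.
2. For a hit as for a miss, the credit $c$ of $i$ is then replaced by $\psi(c)$.

Ties between documents of zero credit are broken arbitrarily, without looking at future wear. The requests and the initial state, which holds finitely many documents, are independent of the wear.

Linear wear with the constant rules $\psi\equiv w_i$ gives GreedyDual-Size. Multiplying all weights by a constant does not change this policy, so $w_i\in[1,W]$ only bounds their ratios.

Now take $W=K+1$ and $\psi(c)=\min(c+1,W)$, so that the credit of a cached document is its counter plus one. Poisson wear gives **randomized CLOCK**, in which the probes are independent and uniform among the cached documents. Periodic wear gives **hashed CLOCK**, in which a hand sweeps a circle where each document has a fixed random position.

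We write the credit as $(H_i-J_i(L))^+$, where the **priority** $H_i$ is initially equal to the credit and changes only at requests for $i$. If $j$ is the value of $J_i(L)$ once such a request has been served, then $H_i$ becomes $\Gamma(H_i;j,\psi)$, where
$$
\Gamma(H;j,\psi)=j+\psi\big((H-j)^+\big). \tag{1}
$$
The assumptions on $\psi$ make $\Gamma$ nondecreasing in both $H$ and $j$. They also give
$$
j+w(\psi)\le\Gamma(H;j,\psi)\le\min\{j+W,\ \max(H,j)+w(\psi)\}. \tag{2}
$$

### Traffic

We consider a sequence of systems with capacities $C_n$ and size bounds $\bar s_n=o(C_n)$. The kind of wear and the integer $W$ are fixed. System $n$ starts at time $-t_n$ in an arbitrary state, where $t_n\to\infty$ at an arbitrary speed. This includes a system in a stationary regime. Its clock at time $t$ is $L_n(t)$, taken right-continuous. In each system, requests occur at distinct times and do not accumulate.

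The requests for $i$ form a point process $\xi_i$ on $\mathbb R$ with marks in $\Psi$. Let $\mathcal N$ be the space of nonempty locally finite marked configurations, and let $\mathcal N_r$ be the set of those having a point in $[-r,r]$. The traffic is summarized by the measure
$$
m_n=\frac1{C_n}\sum_{i:\,\xi_i\neq0}s_i\,\delta_{\xi_i}.
$$
Let $m$ be a measure on $\mathcal N$ that is invariant under time shifts, is carried by configurations with distinct request times, and satisfies $m(\mathcal N_1)<\infty$. We make the following assumptions.

- **(A1)** For each integer $r\ge1$, the image of $m_n|_{\mathcal N_r}$ under restriction to $[-r,r]$ converges weakly, in probability, to that of $m|_{\mathcal N_r}$.
- **(A2)** The catalog does not fit in the cache: $1<m(\mathcal N)\le\infty$.
- **(A3)** For $m$-a.e. $\xi$, there are arbitrarily long request-free intervals in $(-\infty,0)$.

Call a request *$r$-isolated* if the same document has no other request within distance $r$. By shift invariance, the times and weights of such requests have an intensity measure $dt\,\nu_r(dw)$ under $m$. The measure $\nu_r$ is finite for $r\ge1$. We say that a measure is *non-lattice* if it charges the complement of $h\mathbb Z$ for every $h>0$.

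- **(A4)** For every $r\ge1$, $\nu_r\ne0$. For linear wear, $\nu_r$ is moreover non-lattice.

Assumptions (A1)–(A4) hold throughout Sections 3–5, and we check them for the usual traffic models in Section 6. By shift invariance, $m$-a.e. $\xi$ has no request at any given time. Moreover,
$$
\omega(\delta):=m\{\xi\text{ has a request in }[-\delta,0]\}\longrightarrow0\qquad(\delta\downarrow0).
$$

## 3. The Occupancy Functional

The clock moves only when the cache is nearly full. This gives a relation in which tie-breaking plays no role.

**Proposition 1 (Crossing Identity).** *Suppose that the clock is advanced from $v$ to $v'$, and let $u\in[v,v')$. The current priorities satisfy*
$$
C-\bar s<\sum_i s_i\mathbf 1\{H_i>J_i(u)\}\le C .
$$

To express the limit of this sum, we follow one document under a prescribed clock. Let $Q$ be the law of the two-sided wear process $(J(u))_{u\in\mathbb R}$ with $J(0)=0$. In all three cases, it has stationary increments.

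Let $\ell$ be a nondecreasing function and let $q<t$. Apply (1) successively to the requests of $\xi$ in $(q,t)$, using $j=J(\ell(t'))$ for a request at time $t'$. We denote the result by $\underline H{}^\ell_q(t)$ if the starting value is $-\infty$, and by $\overline H{}^\ell_q(t)$ if it is $W+J(\ell(q))$. As $q\downarrow-\infty$, the former increases to a limit $H^\ell(t)$. By (2),
$$
\underline H{}^\ell_q(t)\le H^\ell(t)\le\overline H{}^\ell_q(t).
$$
All three quantities are nondecreasing functions of the path $\ell$.

**Lemma 2 (Loss of Memory).** *Suppose that, for some $A$, $\ell(t')-\ell(t'-A)\ge1$ for all $t'<t$. For $m\otimes Q$-a.e. $(\xi,J)$ with a request before $t$, we have $\underline H{}^\ell_q(t)=\overline H{}^\ell_q(t)$ for all sufficiently negative $q$.*

A **profile** is an unbounded, nondecreasing, left-continuous function $D:[0,\infty)\to[0,\infty)$ such that $D(x)\le A(1+x)$ for some $A$. We then call it an $A$-profile. One should think of $D(x)$ as the real time taken by the last $x$ units of the clock. Define
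$$
\ell_D(-a)=-\inf\{x\ge0:D(x)\ge a\}\quad(a>0),\qquad
G(D)=(m\otimes Q)\{H^{\ell_D}(0)>0\}.
$$
We write $g(T)$ for the value of $G$ at the linear profile $x\mapsto Tx$. This is the normalized mean occupancy when the clock runs at constant speed $1/T$.

**Proposition 3 (Comparison of Profiles).** *The functional $G$ is finite and has the following properties.*

*(i) For each $r\ge1$ there is a finite non-lattice measure $\pi_r$ on $(0,2W]$ such that, for all profiles $D'\le D$ with $D(2W)<r$,*
$$
G(D)-G(D')\ge\int(D-D')\,d\pi_r .
$$

*(ii) For $\delta\ge0$, $G(D+\delta)\le G(D)+\omega(\delta)$.*

*(iii) Given $A,T>0$, there is a function $\varepsilon(R)$, tending to $0$ as $R\to\infty$, such that for every $A$-profile $D$ and every $\delta\ge0$,*
$$
\begin{aligned}
D(x)\le Tx+\delta\text{ on }[0,R]\ &\Longrightarrow\ G(D)\le g(T)+\omega(\delta)+\varepsilon(R),\\
D(x)\ge Tx-\delta\text{ on }[0,R]\ &\Longrightarrow\ G(D)\ge g(T)-\omega(\delta)-\varepsilon(R).
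\end{aligned}
$$

*(iv) The function $g$ is continuous and strictly increasing, and $g(T)=1$ has a unique solution $T_*\in(0,\infty)$.*

We call $T_*$ the **characteristic time**. The three statements above are proved in Sections 8.1–8.3.

## 4. Rigidity of the Clock

Let $\ell:\mathbb R\to\mathbb R$ be nondecreasing, with $\ell(t+A)-\ell(t)\ge1$ for all $t$. Set
$$
\tau(u)=\inf\{t:\ell(t)>u\},\qquad D_u(x)=\tau(u)-\tau(u-x).
$$
Then $\tau$ is right-continuous, $\tau(u+1)-\tau(u)\le A$, and each $D_u$ is an $A$-profile. Apart from countably many values of $a$, we have $\ell_{D_u}(-a)=\ell(\tau(u)-a)-u$. The invariance properties of $m$ and $Q$ therefore give
$$
G(D_u)=(m\otimes Q)\{H^\ell(\tau(u))>J(u)\}. \tag{3}
$$
The limiting form of Proposition 1 is thus $G(D_u)=1$. Our central result determines all the solutions of this equation.

**Theorem 4 (Rigidity).** *If $G(D_u)=1$ for all $u\in\mathbb R$, then $\tau(u)=\tau(0)+T_*u$.*

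The proof, in Section 8.4, compares $\tau$ with its translates. It shows that $\tau(u)-T_*u$ has period $h$ for $\pi_r$-almost every $h$, when $r$ is large. The non-lattice condition then forces this function to be constant.

## 5. Large Cache Asymptotics

We now return to the finite systems.

**Theorem 5 (Linear Growth of the Clock).** *For every $r>0$,*
$$
\sup_{|t|\le r}\Big|L_n(t)-L_n(0)-\frac t{T_*}\Big|\longrightarrow0\quad\text{in probability.}
$$

Write $H^*=H^\ell$ for $\ell(t)=t/T_*$. A request at time $t$ is a **timer miss** if $H^*(t)\le J(t/T_*)$. These are the misses predicted by the approximation. For linear wear, we must exclude requests made exactly when a timer expires.

- **(A5)** If the wear is linear, then $m$-a.e. $\xi$ has no request at a time $t$ with $H^*(t)=t/T_*$.

**Theorem 6 (Exactness of the Approximation).** *Assume also (A5). For every continuous $\chi:\Psi\to\mathbb R$, in probability,*
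$$
\frac1{C_n}\sum_i s_i\sum_{\substack{\text{misses }(t,\psi)\text{ of }i\\0<t<1}}\chi(\psi)
\ \longrightarrow\
\int\sum_{\substack{\text{timer misses }(t,\psi)\\0<t<1}}\chi(\psi)\ d(m\otimes Q).
$$

The choice $\chi=1$ gives the volume of missed traffic. For GreedyDual-Size, $\chi=w$ gives the retrieval cost. Sections 8.5 and 8.6 contain the proofs.

## 6. Applications to Traffic Models

### Independent references

Suppose that the $\xi_i$ are independent Poisson processes of rates $\lambda_i>0$, and that document $i$ always uses the same rule $\psi_i$. These parameters may depend on $n$. Assume that
$$
\sigma_n=\frac1{C_n}\sum_i s_i(\lambda_i\wedge1)\,\delta_{(\lambda_i,\psi_i)}\longrightarrow\sigma
\quad\text{weakly on }[0,\infty)\times\Psi,\qquad
\int\frac{d\sigma}{\lambda\wedge1}>1, \tag{4}
$$
where $\sigma$ is finite. Mass at $\lambda=0$ represents documents that are requested only once, and makes the integral infinite.

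Condition (4) allows the Zipf rates $\lambda_i=(C_n/i)^\alpha$. One may take any $\alpha\ge0$ with a catalog proportional to $C_n$, or $\alpha>1$ with an infinite catalog.

Let $h(x,\psi)$ be the probability that $H^\ell(0)>0$ when $\ell(t)=t$ and the requests are Poisson with rate $x$ and rule $\psi$. For GreedyDual-Size, $h(x,\psi)=1-e^{-xw(\psi)}$. For randomized CLOCK, the credit is a birth-and-death process with rates $x$ and $1$, so that $h(x,\psi)$ equals
$$
h_K(x)=1-\frac1{1+x+\dots+x^{K+1}} .
$$

**Theorem 7 (Hit Probabilities).** *Assume (4). If the wear is linear, assume that the image of $\sigma$ under $w$ is non-lattice. Then (A1)–(A5) hold. Moreover, for linear or Poisson wear,*
$$
\sup_i\big|\mathbb P[i\text{ is cached at time }0]-h(\lambda_iT_*,\psi_i)\big|\longrightarrow0 ,
$$
*and $g(T)=\int h(\lambda T,\psi)(\lambda\wedge1)^{-1}d\sigma$, the integrand being $Tw(\psi)$ at $\lambda=0$.*

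Since Poisson arrivals see time averages, this theorem identifies the stationary hit probabilities. For the two explicit functions $h$ above, the integrand is bounded and continuous. Hence the solution $T_n$ of $\sum_is_ih(\lambda_iT_n,\psi_i)=C_n$ tends to $T_*$, and it may replace $T_*$ in the theorem. This proves the prediction stated in the introduction.

For randomized CLOCK, the overall miss probability can be estimated without any scaling assumption. Take unit sizes and i.i.d. requests with a positive law $p$ on a finite catalog of more than $C$ documents. Let $M(p,C)$ be the miss probability in a stationary regime, and let $t_C$ solve $\sum_ih_K(p_it_C)=C$.

**Theorem 8 (Uniformity in the Popularity Law).** *For each fixed $K$,*
$$
\lim_{C\to\infty}\ \sup_p\Big|M(p,C)-\sum_ip_i\big(1-h_K(p_it_C)\big)\Big|=0 .
$$

These two theorems are proved in Sections 8.7 and 8.8.

### Renewal and cluster traffic

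Consider finitely many classes of independent documents, with populations proportional to $C_n$ and satisfying (A2). In each class, the size and the rule are fixed. The requests form a stationary renewal process whose gaps have a density with unbounded support.

Then (A1) is the law of large numbers. Long gaps give (A3), and pairs of consecutive long gaps show that $\nu_r$ charges the weight of every class. The density gives (A5). Thus Theorems 5 and 6 apply, provided, for linear wear, that two of the weights have an irrational ratio.

Next, let documents arrive according to a Poisson process of rate $\gamma C_n$. Each one independently draws a bounded size $s$, a weight $w$ and an intensity $\lambda(\cdot)$ on $[0,\infty)$, from a fixed joint law. Given these, its requests are Poisson with intensity $\lambda$ shifted to its arrival time. Put $\Lambda(t)=\int_0^t\lambda$. Assume that $\Lambda(\infty)$ is positive and integrable, and that the law of $w$ is non-lattice.

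Here $m=\mathbb E\,m_n$ does not depend on $n$ and has infinite mass. The variances in (A1) are $O(1/C_n)$. Each document has finitely many requests, and exactly one with positive conditional probability, which gives (A3) and (A4). Assumption (A5) follows as in Section 8.7. Set
$$
\mu(t)=\int_0^\infty\lambda(v)\,e^{-(\Lambda(v+t)-\Lambda(v))}\,dv .
$$
Given the marks, a timer of length $t$ causes $\mu(t)$ misses on average and keeps the document for a mean time $\int_0^t\mu$ [14, Theorem 3 and Proposition 5]. For GreedyDual-Size, Theorem 6 therefore shows that the missed volume per unit time, divided by $C_n$, tends to
$$
\gamma\,\mathbb E[s\,\mu(wT_*)],\qquad\text{where}\quad\gamma\,\mathbb E\Big[s\int_0^{wT_*}\mu(t)\,dt\Big]=1 .
$$

### Lattice weights

**Proposition 9 (Failure on a Lattice).** *Consider GreedyDual-Size with unit sizes, in which ties are broken by evicting the least recently requested document. Under the IRM, let there be $C^3$ documents of rate $C^{-2}$ and weight $1$, and one document of rate $1$ and weight $2$. Then (4) holds and $g(T)=T$, so the predicted miss probability of the last document is $e^{-2}$. Its long-run miss probability tends instead to $e^{-1}-e^{-2}$ as $C\to\infty$.*

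The proof is in Section 8.9. In this example, the clock remains a staircase however large the cache is.

## 7. Concluding Remarks

We have justified the characteristic time approximation in steady state for a class of policies whose eviction times depend on the history of the cache. The main property used is that the update (1) is monotone in both the old priority and the clock. No formula for the stationary law is needed. Since rules are attached to requests, weights may also vary in time or depend on the request history of a document.

Our proof gives no rate of convergence. For GreedyDual-Size, Proposition 9 suggests that a rate should depend on arithmetic properties of the weights.

The proof also does not cover classical CLOCK, in which a new document takes the position of the evicted one. That policy corresponds to the update $c\mapsto c+\mathbf 1\{c\le K\}$ on real credits, which is not monotone. Whether the approximation of [17] is asymptotically exact remains open.

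## 8. Proof Section

Throughout, $\theta(x)=Q\{J(x)<W\}$. This function decays exponentially for Poisson wear, and vanishes for $x\ge W$ in the other two cases.

### 8.1. Proof of Proposition 1

When the advance begins, all cached documents have positive credit and the free space is less than $\bar s$. No credit vanishes before $v'$. Hence the documents with $H_i>J_i(u)$ are exactly the cached ones. ∎

### 8.2. Proof of Lemma 2

Fix $\xi$ as in (A3), and one of its requests before $t$. This request is preceded by arbitrarily long request-free intervals, over which the increments of $\ell$ are arbitrarily large. Thus, $Q$-almost surely, one such interval $(p,p')$ satisfies $J(\ell(p'))-J(\ell(p))\ge W$.

Let $q\le p$. Just before $p'$, both recursions are at most $W+J(\ell(p))\le J(\ell(p'))$. By (2), the first request at or after $p'$ gives them the same value. They agree from then on. ∎

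### 8.3. Proof of Proposition 3

Let $a_1$ be the age of the last request before time $0$. An $A$-profile satisfies $\ell_D(-a)\le-(a/A-1)^+$. By (2), the event $\{H^{\ell_D}(0)>0\}$ is therefore contained in
$$
B_A=\big\{a_1<\infty,\ J\big(-(a_1/A-1)^+\big)>-W\big\}.
$$
The same holds for $\{a_1<-q,\ \overline H{}^{\ell_D}_q(0)>0\}$. Splitting according to the integer part of $a_1$ gives
$$
(m\otimes Q)(B_A)\le m(\mathcal N_1)\sum_{k\ge0}\theta\big((k/A-1)^+\big)<\infty. \tag{5}
$$
In particular, $G$ is finite.

**(i)** Put $X(w)=\inf\{x>0:J(-x)\le-w\}$ and $\Omega=\{J(-2W)\le-2W\}$. Define
$$
\pi_r(\cdot)=\int Q\big(\Omega\cap\{X(w)\in\cdot\}\big)\,\nu_r(dw).
$$
For linear wear, $\pi_r=\nu_r$. Otherwise $\pi_r$ is nonzero and absolutely continuous. In all cases it is a finite non-lattice measure on $(0,2W]$.

Since $\ell_{D'}\le\ell_D$, we have $H^{\ell_{D'}}(0)\le H^{\ell_D}(0)$. Suppose that $J\in\Omega$ and that $\xi$ has an $r$-isolated request of weight $w$ and age
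$$
a\in\big(D'(X(w)),\,D(X(w))\big). \tag{6}
$$
As $0<a<r$, this is the last request before $0$, so there is at most one such request. The set of these pairs $(\xi,J)$ thus has measure $\int(D-D')\,d\pi_r$. It suffices to show that almost all of them satisfy $H^{\ell_D}(0)>0\ge H^{\ell_{D'}}(0)$.

By (6) and left-continuity, $\ell_D(-a)>-X(w)$. Hence $J(\ell_D(-a))>-w$, and (2) gives $H^{\ell_D}(0)>0$.

On the other hand, $\ell_{D'}(-a)\le-X(w)$. For Poisson and periodic wear, the inequality is strict almost everywhere, because $X(w)$ is almost surely a continuity point of $D'$. In all cases, $J(\ell_{D'}(-a))\le-w$.

Earlier requests have ages larger than $r>D'(2W)$, so $\ell_{D'}$ is at most $-2W$ at their times. On $\Omega$, they leave a priority of at most $-W$. By (2),
$$
H^{\ell_{D'}}(0)\le\max(-W,-w)+w=0 .
$$

**(ii)** For $a>\delta$, we have $\ell_{D+\delta}(-a)=\ell_D(\delta-a)$. If $\xi$ has no request in $[-\delta,0]$, its priority under $D+\delta$ is therefore that of its translate by $\delta$ under $D$. The claim follows from the shift invariance of $m$.

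**(iii)** We may assume that $A\ge T$. For $\ell(t)=t/T$, set
$$
\varepsilon(R)=(m\otimes Q)\Big(B_A\cap\big\{\underline H{}^\ell_{-TR}(0)\ne\overline H{}^\ell_{-TR}(0)\big\}\Big).
$$
By Lemma 2 and (5), $\varepsilon(R)\to0$.

If $D(x)\le Tx$ on $[0,R]$, then $\ell_D\le\ell$ on $[-TR,0)$. Hence $H^{\ell_D}(0)\le\overline H{}^\ell_{-TR}(0)$, and $G(D)\le g(T)+\varepsilon(R)$.

If $D(x)\ge Tx$ on $[0,R]$, then $H^{\ell_D}(0)\ge\underline H{}^\ell_{-TR}(0)$, and $G(D)\ge g(T)-\varepsilon(R)$. This second bound holds for any profile, whatever its growth constant.

For $\delta>0$, apply these bounds to $(D-\delta)^+$ and $D+\delta$ respectively, and use (ii) and the monotonicity of $G$.

**(iv)** Strict monotonicity follows from (i). Continuity at $T$ follows from (iii), applied to $D(x)=T'x$ with $\delta=|T'-T|R$, by letting $T'\to T$ and then $R\to\infty$.

For $\ell(t)=t/T$, the inequalities (2) give
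$$
1+J(-a_1/T)\le H^\ell(0)\le W+J(-a_1/T).
$$
The upper bound and (5) yield $g(0+)=0$. The lower bound and Fatou's lemma yield $g(\infty)\ge m\{a_1<\infty\}$. By shift invariance, $m\{a_1<\infty\}=\lim_r m(\mathcal N_r)=m(\mathcal N)>1$. ∎

### 8.4. Proof of Theorem 4

**Step 1: the slope at large scales.** Let $0<T''<T_*<T'$. We claim that there is a constant $A'$ such that
$$
T''(u-v)-A'\le\tau(u)-\tau(v)\le T'(u-v)+A'\qquad(v\le u). \tag{7}
$$
Since $g(T')>1$, Proposition 3(iii) provides $R,\delta>0$ such that $G(D)>1$ for every $A$-profile with $D(x)\ge T'x-\delta$ on $[0,R]$.

Let $\varphi(y)=\tau(y)-T'y$, and choose $y\in[v,u]$ with $\varphi(y)\ge\sup_{[v,u]}\varphi-\delta$. If $y\ge v+R$, then $D_y(x)\ge T'x-\delta$ on $[0,R]$, which contradicts $G(D_y)=1$. Hence $y<v+R$, and
$$
\varphi(u)\le\varphi(y)+\delta\le\varphi(v)+A(1+R)+\delta .
$$
This is the upper bound in (7). The lower bound is obtained in the same way, from $g(T'')<1$ and a near-minimum of $\tau(y)-T''y$.

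**Step 2: propagation of extremal increments.** Fix $r>A(1+2W)+1$ and write $\pi=\pi_r$. For $h>0$, put
$$
f(u)=\tau(u)-\tau(u-h),\qquad M^+=\sup f,\qquad M^-=\inf f .
$$
Both extrema are finite, and
$$
D_u(x)-D_{u-h}(x)=f(u)-f(u-x).
$$
Suppose that $\delta=M^+-f(u)$ is at most $1$. Then
$$
D_u(x)+\delta-D_{u-h}(x)=M^+-f(u-x)\ge0 .
$$
We apply Proposition 3(i) and (ii), and use $G(D_u)=G(D_{u-h})$, to obtain
$$
\int\big(M^+-f(u-x)\big)\,\pi(dx)\le G(D_u+\delta)-G(D_{u-h})\le\omega\big(M^+-f(u)\big). \tag{8}
$$
Similarly, if $\delta=f(u)-M^-$ is at most $1$, comparing $D_{u-h}+\delta$ with $D_u$ gives
$$
\int\big(f(u-x)-M^-\big)\,\pi(dx)\le\omega\big(f(u)-M^-\big). \tag{9}
$$

**Step 3: periods.** Suppose that
$$
\pi([h,h+\eta])>0\quad\text{and}\quad\pi([h-\eta,h])>0\qquad\text{for all }\eta>0. \tag{10}
$$
Fix $\eta\in(0,h)$. If $f(u_j)\to M^+$, then (8) provides $x_j\in[h,h+\eta]$ such that $f(u_j-x_j)\to M^+$. We iterate this $k$ times. For any $\epsilon>0$, we obtain points $v_0>\dots>v_k$, with consecutive gaps in $[h,h+\eta]$, at which $f\ge M^+-\epsilon$.

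Since $\tau$ is nondecreasing and the gaps are at least $h$, (7) gives
$$
k(M^+-\epsilon)\le\sum_{j=0}^{k-1}f(v_j)\le\tau(v_0)-\tau(v_k)\le T'k(h+\eta)+A' .
$$
Let $k\to\infty$, then $\epsilon,\eta\to0$ and $T'\downarrow T_*$. This yields $M^+\le T_*h$.

In the same way, (9) provides points with gaps in $[h-\eta,h]$ at which $f\le M^-+\epsilon$. For these points,
$$
k(M^-+\epsilon)\ge\tau(v_0)-\tau(v_k)\ge T''k(h-\eta)-A',
$$
so that $M^-\ge T_*h$. Therefore $f\equiv T_*h$, and $h$ is a period of $u\mapsto\tau(u)-T_*u$.

**Step 4: conclusion.** Condition (10) holds at every atom of $\pi$. It also holds at every point of the support that is isolated on neither side. The remaining points of the support are countably many and are not atoms. Thus (10) holds for $\pi$-a.e. $h$.

As $\pi$ is non-lattice, the group of periods is not cyclic, so it is dense in $\mathbb R$. A right-continuous function with a dense group of periods is constant. ∎

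### 8.5. Proof of Theorem 5

We use the extended continuous mapping theorem [12, Theorem 4.27] in the following form. Let $\rho_n\to\rho$ be weakly convergent finite measures on a metric space, and let $F_n,F$ be uniformly bounded measurable functions. Suppose that, for $\rho$-a.e. $z$, $F_n(z_n)\to F(z)$ whenever $z_n\to z$. Then $\rho_n(F_n)\to\rho(F)$.

Write $\ell_n(t)=L_n(t)-L_n(0)$.

**Step 1: laws of large numbers.** For rational $q$, set
$$
J_i^q(x)=J_i(L_n(q)+x)-J_i(L_n(q)),\qquad x\ge0 .
$$
We give these paths the Skorokhod topology. The following statements hold in probability.

- **(a)** For each integer $r\ge1$, $\ C_n^{-1}\sum_is_i\delta_{(\xi_i,J_i^q)}\to m\otimes Q$ weakly, where requests are restricted as in (A1) and wear paths are restricted to $[0,\infty)$.
- **(b)** For each integer $x\ge W$, $\ C_n^{-1}\sum_{i\text{ cached at }q}s_i\mathbf 1\{J_i^q(x)<W\}\le\theta(x)+o(1)$.

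For linear wear, (a) is (A1) and (b) is trivial.

For Poisson wear, consider the filtration indexed by $u$ that is generated by all the requests, the initial state, the tie-breaking variables and the $J_i$ on $[0,u]$. Then $L_n(q)$ is a stopping time, and the state at time $q$ is known at that stopping time. By the strong Markov property, the $J_i^q$ are independent unit Poisson processes, independent of the requests and of that state. For a bounded test function, the conditional variance in (a) is at most a constant times $m_n(\mathcal N_r)\bar s_n/C_n$. In (b), it is at most $\bar s_n/C_n$. Both statements follow.

For periodic wear, (b) is trivial. The same variance bound shows that the weighted empirical measure of the pairs $(\xi_i,U_i)$ tends to the product of $m$ and the uniform law on $\mathbb R/\mathbb Z$. Rotations of the circle are equicontinuous and preserve this limit. The convergence therefore persists when all the $U_i$ are rotated by $L_n(q)$, which gives (a).

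Realize all the systems on one probability space. Every subsequence has a further subsequence along which the countably many statements (a) and (b) hold almost surely. We fix such a subsequence and such an outcome, and argue deterministically.

**Step 2: bounds on the clock.** By (A2), there are a rational $a>0$ and $x_0\in(0,1)$ such that
$$
m\{\text{a request in }(0,a)\}\cdot Q\{J(x_0)<1\}>1 .
$$
Suppose that $\ell_n(q+a)-\ell_n(q)\le x_0$. Then every document requested in $(q,q+a)$ with $J_i^q(x_0)<1$ is cached at time $q+a$. By (a), these documents exceed the capacity for large $n$. Hence $\ell_n(q+a)-\ell_n(q)>x_0$ eventually.

Next choose an integer $x_1\ge W$ and a rational $e>0$ with $\theta(x_1)+\omega(e)<1$. Suppose that the clock passes $L_n(q)+x_1$ during $(q,q+e]$. A document with positive credit at that moment either was requested in $(q,q+e]$, or was cached at $q$ and has $J_i^q(x_1)<W$. By (a) and (b), this contradicts Proposition 1 for large $n$. Hence $\ell_n(q+e)-\ell_n(q)\le x_1$ eventually.

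The functions $\ell_n$ are thus locally bounded. By Helly's theorem, each subsequence has a further subsequence converging pointwise to a nondecreasing function $\ell$. The lower bound shows that $\ell(t+A)-\ell(t)\ge1$ for some $A$ and all $t$. Define $\tau$ and $D_u$ as in Section 4.

**Step 3: $G(D_u)=1$ outside a countable set.** Let $u$ be a continuity point of $\tau$, and put $t=\tau(u)$. The time $\tau_n$ at which $\ell_n$ first exceeds $u$ tends to $t$.

Fix a rational $q<t$, and consider a document requested in $(q,\tau_n)$. Its priority just before $\tau_n$ lies between the two values obtained from (1) by starting at time $q$ from $-\infty$ and from $W+J_i(L_n(q))$. After subtracting $J_i(L_n(0)+u)$, these two values are functions of $(\xi_i,J_i^q)$ that are determined by $\ell_n$.

These functions converge continuously at almost every pair. Indeed, $m$-a.e. $\xi$ has no request at $q$, at $t$ or at a jump of $\ell$. Given $\xi$, the wear is almost surely continuous at the finitely many points where it is evaluated. We identify the limiting wear path with $J(\ell(q)+\cdot)-J(\ell(q))$. The limits are then
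$$
\underline H{}^\ell_q(t)-J(u)\qquad\text{and}\qquad\overline H{}^\ell_q(t)-J(u).
$$

We also need the indicators of positivity to converge. For Poisson and periodic wear this is automatic, since the values are integers. For linear wear, it suffices that the limits be nonzero almost everywhere. For each $k$, the priorities obtained after the first $k$ requests following $q$ are functions of $\xi$ that do not depend on $u$. Since $m$ is $\sigma$-finite, these functions have countably many atoms. We discard these values of $u$, for all $k$ and all rational $q$.

Let $E_q$ be the event that there is a request in $(q,t)$. Let $x\ge W$ be an integer with $x<u-\ell(q)$. By (b), documents with positive credit and no request in $(q,\tau_n)$ have total size at most $(\theta(x)+o(1))C_n$. Proposition 1 and (a) now give
$$
(m\otimes Q)\big(E_q\cap\{\underline H{}^\ell_q(t)>J(u)\}\big)\le1\le(m\otimes Q)\big(E_q\cap\{\overline H{}^\ell_q(t)>J(u)\}\big)+\theta(x).
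$$
Let $q\to-\infty$ and then $x\to\infty$. By Lemma 2, the domination (5) and formula (3), both sides tend to $G(D_u)$. Hence $G(D_u)=1$.

**Step 4: conclusion.** The right-hand side of (3) is right-continuous in $u$. Indeed, as $u'\downarrow u$, almost every $\xi$ eventually has no request in $[\tau(u),\tau(u')]$, while $J(u')\downarrow J(u)$. For $u'\le u+1$, the event in (3) is contained in the union of the event for $u$ and the event of a request in $[\tau(u),\tau(u)+A]$. Dominated convergence therefore applies, and $G(D_u)=1$ for all $u$.

By Theorem 4, $\ell$ is affine with slope $1/T_*$, and $\ell(0)=0$. All the Helly limits thus equal $t/T_*$. Pointwise convergence of monotone functions to a continuous limit is locally uniform. Finally, the subsequence criterion gives convergence in probability. ∎

### 8.6. Proof of Theorem 6

A document with $H_i>J_i(L)$ is cached. A document with $H_i<J_i(L)$ is not, since documents of zero credit are evicted before the clock moves again.

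For Poisson and periodic wear, credits almost surely vanish one at a time, and the document concerned is evicted at once. In these two cases, once the clock has moved, $H_i=J_i(L)$ also implies that $i$ is not cached.

Fix a rational $q<0$, and let $\ell(t)=t/T_*$. Call a pair $(\xi,J)$ *decided* if each of its requests at a time $t\in(0,1)$ satisfies
$$
\underline H{}^\ell_q(t)>J(\ell(t))\qquad\text{or}\qquad\overline H{}^\ell_q(t)<J(\ell(t)),
$$
with equality allowed in the second condition when credits are integers.

Consider first a pair with a request before $0$. By Lemma 2 and (A5), it is decided for all sufficiently negative $q$, outside a null set. If there is no request before $0$, then $W+J(\ell(q))<0$ for sufficiently negative $q$. The first request then satisfies the second condition and makes the two recursions agree, so the same conclusion holds. As $m(\mathcal N_1)<\infty$, the measure of the undecided pairs tends to $0$ as $q\to-\infty$.

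By Theorem 5, the continuous convergence in Step 3 above holds with this $\ell$. Near almost every decided pair, and for large $n$, the misses in $(0,1)$ are therefore the requests corresponding to the timer misses of that pair. This is so whatever the state at time $q$. Statement (a) and the limit $q\to-\infty$ now prove the theorem with the inner sums restricted to the first $k$ misses, for any fixed $k$.

Between two misses of a document, its wear increases by at least $1$. With probability tending to one, document $i$ therefore has at most $1+J_i^0(2/T_*)$ misses in $(0,1)$, for all $i$. The analogous bound holds for timer misses.

For linear and periodic wear, these numbers are bounded by a constant, and the proof is complete. For Poisson wear, the omitted terms are bounded by a sum whose conditional mean, given the requests, is at most
$$
\|\chi\|_\infty\,m_n(\mathcal N_1)\,\mathbb E\big[(1+J(2/T_*)-k)^+\big].
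$$
We conclude by letting $k\to\infty$. ∎

### 8.7. Proof of Theorem 7

For $\lambda>0$, let $P_{\lambda,\psi}$ be the law of a Poisson process with rate $\lambda$ and mark $\psi$, divided by $\lambda\wedge1$. Let $P_{0,\psi}$ be the image of Lebesgue measure under $t\mapsto\delta_{(t,\psi)}$. Set $m=\int P_{\lambda,\psi}\,d\sigma$.

Restricted as in (A1), $P_{\lambda,\psi}$ has mass at most $2r$ and depends weakly continuously on $(\lambda,\psi)$. Thus the means in (A1) converge, while the variances are $O(\bar s_n/C_n)$. This proves (A1).

Assumption (A2) is the second part of (4), and (A3) is clear. The measure $\nu_r$ is the image under $w$ of $(\lambda\vee1)e^{-2\lambda r}\,d\sigma$, which gives (A4).

For each $\xi$, the function $H^*$ is constant between requests, so the set of $t$ with $H^*(t)=t/T_*$ is countable. Moreover, $H^*(t)$ depends only on the requests before $t$. The Mecke formula therefore gives (A5) for Poisson requests, and (A5) is trivial for a single request.

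The formula for $g$ follows from that for $m$. At $\lambda=0$, we use $\int_0^\infty Q\{J(a/T)<w\}\,da=Tw$, which holds for linear and Poisson wear.

It remains to treat an arbitrary sequence of documents $i_n$. Passing to a subsequence, we may assume that $\lambda_{i_n}\to\lambda\in[0,\infty]$ and $\psi_{i_n}\to\psi$.

Suppose that $\lambda=\infty$, and fix a small rational $e>0$. With probability tending to one, the document is requested in $(-e,0)$ and the clock gains at most $2e/T_*$ on this interval. The lower limit of its probability of being cached is thus at least $Q\{J(2e/T_*)<1\}$. This bound tends to $1$ as $e\to0$. Likewise, $h(\lambda_{i_n}T_*,\psi_{i_n})\to1$.

Suppose that $\lambda<\infty$. By Step 1 of Section 8.5, $J^q_{i_n}$ has law $Q$ on $[0,\infty)$ and is independent of $\xi_{i_n}$. Since the limit in Theorem 5 is deterministic, $(\xi_{i_n},J^q_{i_n},\ell_n)$ converges jointly in law.

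We bound the priority at time $0$ by the two recursions started at $q$, as in Section 8.6, and let $q\to-\infty$. The proof of Lemma 2 applies to a Poisson process of rate $\lambda$. For linear wear, $H^*(0)=0$ has probability zero, by stationarity and the countability noted above. The probability of being cached thus tends to $h(\lambda T_*,\psi)$.

The same argument, with $t/T_*$ in place of $\ell_n$, shows that $h(\lambda_{i_n}T_*,\psi_{i_n})$ has the same limit. ∎

### 8.8. Proof of Theorem 8

Consider any sequence of instances with $C\to\infty$. Embed the requests in Poisson processes of rates $\lambda_i=Cp_i$, and put $T_n=t_C/C$.

The measures $\sigma_n$ have mass at most $1$, and $\sigma_n\{\lambda>R\}\le1/R$. Along a subsequence, they therefore converge weakly to some $\sigma$. If $\int d\sigma/(\lambda\wedge1)>1$, the error tends to zero by Theorem 7 and the convergence $T_n\to T_*$.

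Suppose now that $\int d\sigma/(\lambda\wedge1)\le1$, so that $\sigma\{\lambda=0\}=0$. We show that both miss probabilities tend to zero.

For each $T$, the limit of $C^{-1}\sum_ih_K(\lambda_iT)$ is less than $1$. Hence $T_n\to\infty$. Since $x(1-h_K(x))\le h_K(x)$, the predicted miss probability is at most $1/T_n$.

Let $S$ be the set of the $C$ most popular documents, and let $\eta\in(0,1)$. The documents with $\lambda_i\le\eta$ have total rate at most $C(\sigma\{\lambda\le\eta\}+o(1))$. There are at most $C(1+o(1))$ other documents. Only $o(C)$ of these lie outside $S$, and every document outside $S$ has rate at most $1$. Letting $\eta\to0$, we find that requests outside $S$ have total rate $o(C)$.

In a stationary regime, the cache is full. A request adds at most one unit of credit, and a probe removes one. Hence probes have total rate at most $C$, and probes of documents outside $S$ have rate $o(C)$. Since probes are uniform, each document is probed at rate at most $1$. Its eviction rate, which equals its miss rate, is therefore also at most $1$.

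Let $Y$ be the number of documents of $S$ that are not cached. It is also the number of cached documents outside $S$. Fix $\epsilon,R>0$. Every miss belongs to at least one of four groups.

- Misses occurring when $Y>\epsilon C$. Their first probe falls outside $S$ with probability greater than $\epsilon$, so they have rate $o(C)$.
- Misses of documents outside $S$. They have rate $o(C)$.
- Misses of documents with $\lambda_i>R$. There are at most $C/R$ such documents, so the rate is at most $C/R$.
- Misses of documents of $S$ with $\lambda_i\le R$, occurring when $Y\le\epsilon C$. Their rate is at most $R\epsilon C$.

The total request rate is $C$, so $\limsup M(p,C)\le1/R+R\epsilon$. Let $\epsilon\to0$ and then $R\to\infty$.

Every sequence of instances thus has a subsequence along which the error vanishes. This proves the uniform statement. ∎

### 8.9. Proof of Proposition 9

Here $\sigma$ is the unit mass at $\lambda=0$ and $\psi\equiv1$, so $g(T)=T$.

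The clock moves by unit steps. Call *phase $k$* the period during which it equals $k$, including the miss that moves it to $k$. When the clock reaches $k$, all the cached documents of weight $1$ have zero credit, and there are $C-1$ or $C$ of them. The phase ends at the first miss that finds no document of zero credit.

Hits on documents of weight $1$ have rate at most $1/C$. Misses have rate between $C-1/C$ and $C+1$. Conditionally on the past at the start of a phase, its length therefore tends to $1$ in $L^1$, uniformly in that past. The probability that the document of weight $2$ opens the next phase is $O(1/C)$.

Suppose that this document was last requested in phase $k-2$, so that its priority is $k$. When the clock reaches $k$, all the other cached documents have been requested in phase $k-1$. It is therefore the first to be evicted. Consequently, it is absent at a time of phase $k$ if and only if it has not been requested since the start of phase $k-1$.

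Its expected time of absence during a phase thus tends to $\int_1^2e^{-x}\,dx$, uniformly in $k\ge3$, while the expected length of a phase tends to $1$. Since Poisson arrivals see time averages, its long-run miss probability tends to $e^{-1}-e^{-2}$. ∎

## References

[1] P. Cao and S. Irani. Cost-aware WWW proxy caching algorithms. *USENIX Symposium on Internet Technologies and Systems*, 1997.

[2] H. Che, Y. Tung and Z. Wang. Hierarchical Web caching systems: modeling, design and experimental results. *IEEE J. Sel. Areas Commun.* 20(7), 2002.

[3] G. Choquet and J. Deny. Sur l'équation de convolution $\mu=\mu*\sigma$. *C. R. Acad. Sci. Paris* 250, 1960.

[4] F. J. Corbató. A paging experiment with the Multics system. MIT Project MAC Report MAC-M-384, 1968.

[5] R. Fagin. Asymptotic miss ratios over independent references. *J. Comput. System Sci.* 14(2), 1977.

[6] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

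[7] C. Fricker, P. Robert and J. Roberts. A versatile and accurate approximation for LRU cache performance. *International Teletraffic Congress*, 2012.

[8] M. Garetto, E. Leonardi and V. Martina. A unified approach to the performance analysis of caching systems. *ACM Trans. Model. Perform. Eval. Comput. Syst.* 1(3), 2016.

[9] N. Gast and B. Van Houdt. TTL approximations of the cache replacement algorithms LRU(m) and h-LRU. *Performance Evaluation* 117, 2017.

[10] E. Gelenbe. A unified approach to the evaluation of a class of replacement algorithms. *IEEE Trans. Comput.* C-22(6), 1973.

[11] B. Jiang, P. Nain and D. Towsley. On the convergence of the TTL approximation for an LRU cache under independent stationary request processes. arXiv:1707.06204.

[12] O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.

[13] E. Leonardi and G. L. Torrisi. Least recently used caches under the shot noise model. *IEEE INFOCOM*, 2015.

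[14] F. Olmos, C. Graham and A. Simonian. Cache miss estimation for non-stationary request processes. arXiv:1511.07392.

[15] N. Tsukada, R. Hirade and N. Miyoshi. Fluid limit analysis of the FIFO and RR caching for the independent reference model. Tokyo Institute of Technology Report B-465, 2011.

[16] Y. Wang, P. Desnoyers and B. Van Houdt. Performance analysis of the randomized SIEVE/CLOCK cache replacement algorithm. *Proc. ACM Meas. Anal. Comput. Syst.* 10(2), 2026.

[17] Y. Wang, P. Desnoyers and B. Van Houdt. TTL approximations for a family of CLOCK-like cache replacement policies. arXiv:2611.24549.

[18] N. E. Young. The $k$-server dual and loose competitiveness for paging. *Algorithmica* 11(6), 1994.

[19] N. E. Young. On-line file caching. *Algorithmica* 33(3), 2002.
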